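\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate{leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\e}{\mathrm e}
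\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Uniform twisted approximation]
{Uniform Twisted Diophantine Approximation:\\ Weights, Arbitrary Rates and Exact Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a real $m\times n$ matrix. Kim and Neckrasov found the Hausdorff dimensions of the intersection and the union of the sets of $\psi$-Dirichlet shifts over all rescalings of $\psi$, for equal weights and regular $\psi$. We find their Hausdorff and packing dimensions for arbitrary weights and every non-increasing $\psi\to0$, and show that the intersection loses no dimension. This answers two of their questions. For weighted power functions we obtain the dimension of the Dirichlet set itself, outside an optimal finite set of exponents.

Their third question concerns a single value of the constant. For equal weights we prove a variational formula for the Hausdorff dimension of every sublevel set of the Dirichlet constant, with no dimension drop at any level. It gives the dimension of the Dirichlet set for all but countably many constants, and we show that exceptional constants do occur.
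\end{abstract}

\maketitle
\tableofcontents

\part{Results}

\section{Introduction}

\subsection{Background and motivation}

Let $A$ be a real $m\times n$ matrix and let $d=m+n$. Fix positive weights $\br=(r_1,\dots,r_m)$ and $\bs=(s_1,\dots,s_n)$ with sums $m$ and $n$, and put $r_*=\min_i r_i$. The \emph{unweighted} case is the one in which all weights are $1$. Define
\begin{gather*}
 \Lambda:=\{(A\q-\p,\q):(\p,\q)\in\Z^m\times\Z^n\},\\
 \Pi(R,Q):=\prod_{i=1}^m[-R^{r_i},R^{r_i}]\times\prod_{j=1}^n[-Q^{s_j},Q^{s_j}],
 \qquad N_A(R,Q):=\#\bigl(\Lambda\cap\Pi(R,Q)\bigr),
\end{gather*}
and let $\pi_1,\pi_2$ be the projections of $\R^m\times\R^n$ onto its factors.

Throughout, $\psi:(0,\infty)\to(0,\infty)$ is non-increasing and tends to zero. Let $D_A(\psi)$ be the set of $\bb\in\R^m$ for which the inequalities
\[
 |(A\q-\p-\bb)_i|\le\psi(T)^{r_i}\quad(1\le i\le m),\qquad |q_j|\le T^{s_j}\quad(1\le j\le n)
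\]
have an integer solution for all large $T$. This set is $\Z^m$-periodic, so it can also be viewed in $\T^m=\R^m/\Z^m$. For the rescaled function $\widetilde\psi_c(T):=c\psi(T/c)$, we have $\bb\in D_A(\widetilde\psi_c)$ if and only if
\begin{equation}\label{eq:def}
 (\bb,0)\in\Lambda+\Pi(c\psi(T),cT)\qquad\text{for all large }T.
\end{equation}
These sets increase with $c$, between the two \emph{endpoint sets}
\[
 \Sing_A(\psi):=\bigcap_{c>0}D_A(\widetilde\psi_c),\qquad
 U_A(\psi):=\bigcup_{c>0}D_A(\widetilde\psi_c).
\]

The problem of finding $\dim_H D_A(\psi)$ for a fixed matrix appears in \cite[\S5.1]{KK}; compare \cite[\S7.3]{KW}. D.~H.~Kim and Liao \cite{KL} solved it for $m=n=1$ and non-critical power functions. Aggarwal \cite{Agg} bounded the Hausdorff and packing dimensions of sets of singular shifts from above, with weights, in terms of escape of mass. The report \cite{KNs} gives further history.

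The closest earlier result is due to T.~Kim and Neckrasov \cite[Theorem~1.2]{KN}. They work in the unweighted case, with $\psi$ continuous, strictly decreasing and \emph{lower quasimultiplicative}: $\psi(RT)\ge R^{-\tau}\psi(T)$ for some $\tau$ and all large $R,T$. For such functions one may use $c\psi$ instead of $\widetilde\psi_c$ to define the endpoint sets \cite[Lemma~1.8]{KN}. They express the Hausdorff dimensions of both endpoint sets through ratios of the counts $N_A$. In \cite[\S11]{KN} they ask how to find the dimension when it depends on $c$, whether the regularity assumption can be dropped, and whether there is a weighted theorem.

Theorem~\ref{thm:main} and Corollary~\ref{cor:equal} answer the last two questions. Theorem~\ref{thm:levels} addresses the first.

\subsection{The main theorem}

For $L,c>0$ and $j\ge0$, put $R_j:=\e^{-jL}$ and
\begin{equation}\label{eq:mesh}
 T_j:=\inf\{T\ge1:\psi(T)\le R_j\},\qquad X_j(c):=\Lambda\cap\Pi(cR_j,cT_{j+1}).
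\end{equation}
This is the mesh of \cite{KN}, but its points may now be very close or even coincide. With unequal weights, lattice vectors from different steps of the mesh can cancel, and we need to count these cancellations. Put $\rho_N:=\e^{-r_*NL}$ and
\[
 Z_N(L,c):=\#\Bigl\{(v_0,\dots,v_{N-1})\in\prod_{j<N}X_j(c):
 |\pi_1(v_0+\dots+v_{N-1})|\le\rho_N\Bigr\}.
\]
Like $N_A$, this is a homogeneous quantity: it counts the points of $\Lambda^N$ in a symmetric convex polytope. Define
\begin{equation}\label{eq:pressure}
\begin{gathered}
 \cP^{(N)}_{A,\psi}(L,c):=\frac1{r_*NL}\log\frac{\prod_{j=0}^{N-1}N_A(cR_j,cT_{j+1})}{Z_N(L,c)},\\
 \cP_{A,\psi}(L,c):=\liminf_{N\to\infty}\cP^{(N)}_{A,\psi}(L,c).
\end{gathered}
\end{equation}

\begin{thm}\label{thm:main}
Let $A$ and the weights be arbitrary, and let $\psi$ be any non-increasing positive function tending to zero.
\begin{enumerate}[label=\textup{(\roman*)}]
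\item The limits
\[
 P_-(A,\psi):=\lim_{L\to\infty}\inf_{c>0}\cP_{A,\psi}(L,c),\qquad
 P_+(A,\psi):=\lim_{L\to\infty}\sup_{c>0}\cP_{A,\psi}(L,c)
\]
exist, and
\begin{align*}
 \dim_H\Sing_A(\psi)&=\inf_{c>0}\dim_H D_A(\widetilde\psi_c)=P_-(A,\psi),\\
 \dim_H U_A(\psi)&=\sup_{c>0}\dim_H D_A(\widetilde\psi_c)=P_+(A,\psi).
\end{align*}
\item The function $c\mapsto\dim_H D_A(\widetilde\psi_c)$ is constant exactly when $P_-=P_+$. Its value is then $\lim_{L\to\infty}\cP_{A,\psi}(L,1)$.
\item Both statements hold for the packing dimension $\dim_P$ if the lower limit in \eqref{eq:pressure} is replaced by the upper limit.
\end{enumerate}
\end{thm}

When the weights $r_i$ are equal, $Z_N$ essentially factorizes. The formula of \cite{KN}, written for the rescalings $\widetilde\psi_c$, is therefore valid with no regularity assumption.

\begin{cor}\label{cor:equal}
If $\br=(1,\dots,1)$ and $\bs$ is arbitrary, then Theorem~\ref{thm:main} holds with $\cP^{(N)}_{A,\psi}(L,c)$ replaced by
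\begin{equation}\label{eq:equal}
 \frac1{NL}\sum_{j=0}^{N-1}\log\frac{N_A(cR_j,cT_{j+1})}{N_A(cR_{j+1},cT_{j+1})}.
\end{equation}
\end{cor}

For unequal weights, the counts in \eqref{eq:equal} do not determine the dimension; see Proposition~\ref{prop:weights}.

\subsection{On functions close to powers}

Write $\psi_\tau(T)=T^{-\tau}$, and consider the finite set
\[
 \cE_{\br,\bs}:=\Bigl\{\frac{\sum_{j\in J}s_j}{\sum_{i\in I}r_i}:
 \varnothing\ne I\subseteq\{1,\dots,m\},\ \varnothing\ne J\subseteq\{1,\dots,n\}\Bigr\}.
\]
Outside this set the constant plays no role, and the two limits in Theorem~\ref{thm:main} can be taken in the opposite order. This gives a weighted counterpart of \cite[Theorem~1.4]{KN}.

\begin{thm}\label{thm:powers}
For every $A$ and every $\tau\in(0,\infty)\setminus\cE_{\br,\bs}$, the limit
\begin{equation}\label{eq:Delta}
 \Delta_A(\tau):=\lim_{N\to\infty}\liminf_{L\to\infty}\cP^{(N)}_{A,\psi_\tau}(L,1)
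\end{equation}
exists, and $\Delta_A$ is continuous on $(0,\infty)\setminus\cE_{\br,\bs}$. Moreover,
\[
 \dim_H D_A(\psi)=\Delta_A(\tau)\qquad\text{whenever}\qquad
 \lim_{T\to\infty}\frac{-\log\psi(T)}{\log T}=\tau.
\]
The same holds for $\dim_P$, with an upper limit in \eqref{eq:Delta}.
\end{thm}

For $\psi=\psi_\tau$, the number $Z_N(L,1)$ counts the points of the rank-$dN$ lattice
\[
 \{(v_0,\dots,v_{N-1},\pi_1(v_0+\dots+v_{N-1})):v_j\in\Lambda\}\subseteq\R^{dN+m}
\]
in a box whose sides are exponential in $L$. For fixed $N$ it is comparable to $\prod_i\max\{1,\lambda_i^{-1}\}$, where $\lambda_i$ are the successive minima relative to that box. Thus \eqref{eq:Delta} expresses the dimension through successive minima along one-parameter diagonal trajectories.

\begin{rem}
No element of $\cE_{\br,\bs}$ can be omitted, for the same reason as in \cite[Remark~1.5]{KN}. Let $\tau$ correspond to $I,J$. Let $A$ vanish outside the block $I\times J$, and let this block be badly approximable for the induced weights; such blocks exist by \cite{Kle}. The lattice of the block has successive minima $\asymp1$ relative to the corresponding sections of $\Pi(T^{-\tau},T)$. Hence $D_A(c\psi_\tau)$ is countable for small $c$ and has dimension $\#I$ for large $c$.
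\end{rem}

\subsection{A variational principle for individual constants}\label{ss:levels}

In this subsection all weights equal $1$. Define the \emph{Dirichlet constant} of a shift by
\[
 \fd(\bb):=\inf\{c>0:\bb\in D_A(\widetilde\psi_c)\}\in[0,\infty].
\]
Then $\Sing_A(\psi)=\{\fd=0\}$ and $U_A(\psi)=\{\fd<\infty\}$. To treat the intermediate levels we record positions as well as cardinalities, an approach suggested in \cite[\S11.1]{KN}.

Here and in Section~\ref{sec:levels} we take $R_j:=\e^{-j^2}$ and $\eps_j:=j^{-2}$ for $j\ge1$, and define $T_j$ from these radii by \eqref{eq:mesh}. For $z\in\R^d$ put
\[
 \|z\|_j:=\sup_{T_j\le T<T_{j+1}}\inf\{c>0:z\in\Lambda+c\,\Pi(\psi(T),T)\},
\]
with $\sup\varnothing=0$. The number of transitions from $z$ to $z'$ at level $c\ge0$ is
\[
 M_j(z,z';c):=\#\bigl\{e\in(\Lambda+z'-z)\cap\eps_j\Pi(R_j,T_{j+1}):
 \|z+(\pi_1e,0)\|_j\le c\bigr\}.
\]
It depends on $z$ and $z'$ only modulo $\Lambda$. With $\log0=-\infty$, let
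\begin{equation}\label{eq:V}
 V_{A,\psi}(c):=\sup\ \liminf_{N\to\infty}\frac1{N^2}\sum_{j=1}^{N-1}
 \log\frac{M_j(z_j,z_{j+1};c_j)}{N_A(R_{j+1},T_{j+1})},
\end{equation}
the supremum being over all sequences $z_j\in\R^d$ and $c_j\ge0$ with $c_j\to c$.

\begin{thm}\label{thm:levels}
In the unweighted case, for every $A$, every non-increasing $\psi\to0$ and every $c\in[0,\infty)$,
\begin{equation}\label{eq:levels}
 \dim_H\{\bb:\fd(\bb)\le c\}=V_{A,\psi}(c)=\inf_{c'>c}\dim_H D_A(\widetilde\psi_{c'}).
\end{equation}
In particular, $V_{A,\psi}$ is non-decreasing and right-continuous, and
\begin{equation}\label{eq:individual}
 \dim_H D_A(\widetilde\psi_c)=V_{A,\psi}(c)
\end{equation}
at each of its continuity points $c>0$, hence for all but countably many $c$.
\end{thm}

The rescalings of $\psi_\tau$ are its constant multiples. So \eqref{eq:individual} applies to $D_A(c\psi_\tau)$ at the critical exponents too, including $\tau=n/m$. The countable exceptional set cannot be removed from \eqref{eq:individual} for general $\psi$; see Proposition~\ref{prop:jump}.

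\subsection{Outline of the proofs}

The proof in \cite{KN} builds trees of balls. We work with sumsets instead. Differences of consecutive approximations to a shift lie in the sets $X_j$, so, up to a change of constant and countably many translations, the Dirichlet set lies in $\sum_j\pi_1X_j$. Finite pieces of this sumset may have complicated overlaps, but they are linear images of the lattice points of a convex body. A volume argument in dimension $dN$ shows that the fibre over zero controls both their covering numbers and their natural measures, with an error $\e^{O(N)}$. This error is negligible for large $L$. For the lower bound we merge the steps whose $T_{j+1}$ lie in one dyadic interval. This again costs $\e^{O(N)}$, and it replaces the regularity assumption.

For Theorem~\ref{thm:powers} we show that, at a non-critical exponent, small exponential changes of the constant hardly affect covering numbers. For Theorem~\ref{thm:levels} we record the position of a shift at step $j$ with relative precision $j^{-2}$. The errors are summable, so the constant is preserved, and there are only $\e^{o(N^2)}$ records of length $N$. The gluing of transitions imitates the shadowing of pseudo-orbits \cite{Bow}, and the form of \eqref{eq:V} resembles the variational principle of \cite{DFSU}.

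\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:examples} states two examples. The basic estimates are stated in Section~\ref{sec:estimates} and proved in Section~\ref{sec:counting}. Sections~\ref{sec:main}, \ref{sec:powers} and~\ref{sec:levels} prove the three theorems, and Section~\ref{sec:example-proofs} verifies the examples. Section~\ref{sec:open} lists what remains open.

\medskip
\noindent\textbf{Conventions.}
The symbol $|\cdot|$ is the supremum norm, $|\cdot|_\Z$ is the distance to $\Z$, and $\mathcal L^1$ is Lebesgue measure on $\R$. All dimensions refer to the usual metric. We write $\cC(F,\rho)$ for the least number of closed balls of radius $\rho$ covering $F$. A \emph{body} is a compact convex set, symmetric about $0$, with nonempty interior. Unless indicated otherwise, implied constants depend only on the weights and, in Section~\ref{sec:powers}, on $\tau$.

\section{Two examples}\label{sec:examples}

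The first example explains why \eqref{eq:pressure} needs more information than the counts $N_A$ near the graph of $\psi$.

\begin{prop}\label{prop:weights}
Let $m=2$, $n=1$, $\br=(\frac12,\frac32)$ and $\psi=\psi_4$; note that $4\notin\cE_{\br,\bs}$. There are matrices $A,A'$ such that, for any fixed $c,c'>0$,
\[
 N_A(c\psi(T),c'T)=N_{A'}(c\psi(T),c'T)\qquad\text{for all large }T,
\]
while $\dim_H D_A(\psi)=1/156$ and $\dim_H D_{A'}(\psi)=1/143$.
\end{prop}

The second shows that $\dim_H D_A(\psi)$ can collapse under an arbitrarily small change of $\psi$.

\begin{prop}\label{prop:jump}
In the unweighted case with $m=n=2$, there are a matrix $A$ and a non-increasing function $\psi$, with $\psi(T)\asymp1/T$ for $T\ge1$, such that $\dim_H D_A(\psi)>0$, while $D_A(\varphi)$ is countable whenever $\varphi<\psi$ pointwise.
\end{prop}

Here $V_{A,\psi}$ jumps at $c=1$. If $\varphi<\psi$ and $\varphi/\psi\to1$, then $\varphi$ and $\psi$ define the same function $\fd$. Hence $\dim_H D_A(\varphi)=0<V_{A,\varphi}(1)$.

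\part{Proofs}

\section{The upper and lower estimates}\label{sec:estimates}

Let $\gamma$ be the smallest of the $d$ weights. In Sections~\ref{sec:estimates}--\ref{sec:powers} we assume $L\ge L_0:=\gamma^{-1}\log2$, so that
\begin{equation}\label{eq:tail}
 \sum_{k\ge j}R_k^{r_i}\le2R_j^{r_i}.
\end{equation}
For either choice of the radii $R_j$, the sequence $T_j$ is non-decreasing and tends to infinity, and
\begin{equation}\label{eq:meshprop}
 \psi(2T_j)\le R_j,\qquad \psi(T)>R_{j+1}\quad\text{for }1\le T<T_{j+1}.
\end{equation}
For a non-increasing positive sequence $\bc=(c_j)_{j\ge0}$, put
\[
 F_N(\bc):=\sum_{j<N}\pi_1X_j(c_j),\qquad
 \cB_N(\bc):=\frac{\log\cC(F_N(\bc),\rho_N)}{r_*NL}.
\]
A number in place of $\bc$ stands for a constant sequence.

\begin{prop}[Upper estimate]\label{prop:upper}
For every $c>0$,
\[
 \dim_H D_A(\widetilde\psi_c)\le\liminf_{N\to\infty}\cB_N(2^{1+1/\gamma}c).
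\]
The same holds with $\dim_P$ and $\limsup$.
\end{prop}

\begin{prop}[Lower estimate]\label{prop:lower}
There is a constant $C_0$, depending only on the weights, with the following property. For every non-increasing positive sequence $\bc$, with limit $c_\infty\ge0$, there is a compact set $F$ such that $F\subseteq D_A(\widetilde\psi_c)$ for all $c>C_0\e^Lc_\infty$, and
\[
 \dim_H F\ge\liminf_{N\to\infty}\cB_N(\bc)-O(L^{-1}).
\]
The same inequality holds with $\dim_P$ and $\limsup$.
\end{prop}

\section{Lattice counting and the sumset constructions}\label{sec:counting}

\subsection{Counting in convex bodies}

The two lemmas below are instances of the covering arguments of additive combinatorics; see \cite[Chapters~2 and~3]{TV}. We include proofs because the dependence on the dimension matters.

\begin{lem}\label{lem:cover}
Let $K\subseteq\R^k$ be a body, let $\lambda\ge1$, and let $Y$ lie in a translate of $\lambda K$. Then $Y\subseteq Y_0+K$ for some $Y_0\subseteq Y$ with $\#Y_0\le(2\lambda+1)^k$. If $Y$ lies in a coset of a lattice $\Gamma$, then $Y\subseteq Y_0+(\Gamma\cap K)$, and so $\#Y\le(2\lambda+1)^k\,\#(\Gamma\cap K)$.
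\end{lem}

\begin{proof}
Take a maximal $Y_0\subseteq Y$ whose nonzero differences avoid $K$. The sets $y+\frac12K$, $y\in Y_0$, are disjoint and lie in a translate of $(\lambda+\frac12)K$. Compare volumes.
\end{proof}

\begin{lem}\label{lem:sumset}
Let $K_0,\dots,K_{N-1}\subseteq\R^d$ be bodies and let $\rho>0$. Put
\[
 G=\prod_{j<N}(\Lambda\cap K_j),\qquad S\bv=\sum_{j<N}\pi_1v_j,\qquad
 Z=\#\{\bv\in G:|S\bv|\le\rho\}.
\]
Then
\begin{equation}\label{eq:cov}
 5^{-dN}\,\frac{\#G}Z\le\cC(S(G),\rho)\le10^{dN}\,\frac{\#G}Z.
\end{equation}
Moreover, the image under $S$ of the uniform probability measure on $G$ gives mass at most $50^{dN}/\cC(S(G),\rho)$ to each ball of radius $\rho$.
\end{lem}

\begin{proof}
Consider the bodies $\mathbf K=\prod K_j$ and $\mathbf K'=\{\bv\in\mathbf K:|S\bv|\le\rho\}$ in $\R^{dN}$, so that $Z=\#(\Lambda^N\cap\mathbf K')$. Two elements of $G$ mapped into one ball of radius $\rho$ differ by an element of $2\mathbf K'$. By Lemma~\ref{lem:cover}, at most $5^{dN}Z$ elements are mapped into such a ball. This gives the first inequality in \eqref{eq:cov}, and shows that the last assertion follows from the second inequality.

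Choose a maximal family $\bv^1,\dots,\bv^t\in G$ whose images are more than $2\rho$ apart. The sets $\bv^i+(\Lambda^N\cap\mathbf K')$ are disjoint and lie in $2\mathbf K$, so $tZ\le5^{dN}\#G$. By maximality, $\cC(S(G),\rho)\le2^m\cC(S(G),2\rho)\le2^mt$.
\end{proof}

In particular, uniformly in $N\ge1$, $c$, $A$ and $\psi$,
\begin{equation}\label{eq:PB}
 \cP^{(N)}_{A,\psi}(L,c)=\cB_N(c)+O(L^{-1}).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:upper}}

Put $c'=2^{1+1/\gamma}c$ and let $\bb\in D_A(\widetilde\psi_c)$. Apply \eqref{eq:def} at $T=2T_j$. By \eqref{eq:meshprop}, for all $j$ from some $J$ on there is $w_j\in\Lambda$ with $w_j-(\bb,0)\in\Pi(cR_j,2cT_j)$. Then
\[
 w_{j+1}-w_j\in\Lambda\cap2\Pi(cR_j,2cT_{j+1})\subseteq X_j(c'),\qquad\pi_1w_j\to\bb.
\]
Hence $\bb\in\pi_1w_J+F_\infty$, where $F_\infty:=\sum_{j\ge0}\pi_1X_j(c')$. So countably many translates of $F_\infty$ cover $D_A(\widetilde\psi_c)$.

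By \eqref{eq:tail}, $F_\infty$ lies within distance $O_c(\rho_N)$ of $F_N(c')$. The sequence $\rho_N$ is geometric, so the lower and upper box dimensions of $F_\infty$ are at most $\liminf\cB_N(c')$ and $\limsup\cB_N(c')$, respectively. They bound $\dim_H F_\infty$ and $\dim_P F_\infty$, and both $\dim_H$ and $\dim_P$ are countably stable. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

\emph{Step 1: merge the steps.}
Group the indices $j\ge0$ by the value of $\lfloor\log_2T_{j+1}\rfloor$. The groups are finite intervals $[j_k,j_{k+1})$, where $0=j_0<j_1<\cdots$. Let $Q_k$ be the least power of $2$ strictly greater than $T_{j_k+1}$. Then $Q_{k+1}\ge2Q_k$, and $T_{j+1}<Q_k\le2T_{j+1}$ for $j$ in group $k$. For these $j$, the set $X_j(c_j)$ lies in
\[
 K_k:=\Pi(c_{j_k}R_{j_k},c_{j_k}Q_k).
\]
Let $F$ be the compact set of all sums $\bb=\sum_{k\ge0}\pi_1u_k$ with $u_k\in\Lambda\cap K_k$. Let $\mu$ be the law of $\bb$ when the $u_k$ are independent and uniformly distributed.

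\smallskip
\noindent\emph{Step 2: verify the inclusion.}
Let $T$ be large and choose $j$ with $T_j\le T<T_{j+1}$. Put $\ell=\#\{k:j_k<j\}$ and $w=\sum_{k<\ell}u_k$. Both $j$ and $\ell$ tend to infinity with $T$. Since $j_\ell\ge j$, \eqref{eq:tail} and \eqref{eq:meshprop} give
\[
 |(\bb-\pi_1w)_i|\le2(c_jR_j)^{r_i}\le2\bigl(c_j\e^L\psi(T)\bigr)^{r_i}.
\]
Since $Q_{\ell-1}\le2T_{j_{\ell-1}+1}\le2T$, we also have
\[
 |(\pi_2w)_i|\le\sum_{k<\ell}\bigl(c_{j_k}2^{k-\ell+2}T\bigr)^{s_i}
 =\Bigl(\frac{(2c_\infty)^{s_i}}{1-2^{-s_i}}+o(1)\Bigr)T^{s_i}.
\]
Thus \eqref{eq:def} holds for every $c>C_0\e^Lc_\infty$, with a suitable $C_0$.

\smallskip
\noindent\emph{Step 3: estimate the measure.}
Fix $N\ge1$, and now put $\ell=\#\{k:j_k<N\}\le N$. For $k<\ell$, let $t_k$ be the number of indices $j<N$ in group $k$. The sum of the corresponding sets $X_j(c_j)$ lies in $\Lambda\cap t_kK_k$. By Lemma~\ref{lem:cover}, it is covered by $(2t_k+1)^d\le3^{dt_k}$ translates of $\Lambda\cap K_k$. As $\sum t_k=N$, the set $F_N(\bc)$ is covered by $3^{dN}$ translates of $F':=\sum_{k<\ell}\pi_1(\Lambda\cap K_k)$.

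The measure $\mu$ is an average of translates of the law of $\sum_{k<\ell}\pi_1u_k$. By Lemma~\ref{lem:sumset}, every ball $B$ of radius $\rho_N$ satisfies
\[
 \mu(B)\le\frac{50^{d\ell}}{\cC(F',\rho_N)}\le\frac{150^{dN}}{\cC(F_N(\bc),\rho_N)}
 =\rho_N^{\,\cB_N(\bc)-C/L},\qquad C=\frac{d\log150}{r_*}.
\]
The mass distribution principle gives the bound for $\dim_H F$. The same estimate shows that every set of positive outer $\mu$-measure has upper box dimension at least $\limsup\cB_N(\bc)-C/L$. Each countable cover of $F$ contains such a set, which gives the bound for $\dim_P F$; see \cite[Chapter~3]{Fal}. \qed

\section{Proof of the main theorem}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Propositions~\ref{prop:upper} and~\ref{prop:lower} to constant sequences and use \eqref{eq:PB}. For some $C$ depending only on the weights,
\[
 \cP_{A,\psi}\Bigl(L,\frac c{C\e^L}\Bigr)-\frac CL\le\dim_H D_A(\widetilde\psi_c)
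 \le\cP_{A,\psi}(L,Cc)+\frac CL .
\]
Take the infimum, or the supremum, over $c$ and let $L\to\infty$. It follows that $P_-$ and $P_+$ exist and equal the infimum and the supremum of $\dim_H D_A(\widetilde\psi_c)$. This implies (ii). Countable stability gives $\dim_H U_A(\psi)=P_+$, and clearly $\dim_H\Sing_A(\psi)\le P_-$.

For the reverse inequality, fix $L$ and $s<\inf_c\liminf_N\cB_N(c)$. Choose $N_1<N_2<\cdots$ such that $\cB_N(1/k)>s$ for all $N\ge N_k$. Put $c_j=1$ for $j<N_1$, and $c_j=1/k$ for $N_k\le j<N_{k+1}$. If $N_k\le N\le N_{k+1}$, then $c_j\ge1/k$ for all $j<N$. Hence $F_N(\bc)\supseteq F_N(1/k)$ and $\cB_N(\bc)>s$. Since $c_\infty=0$, Proposition~\ref{prop:lower} gives a subset of $\Sing_A(\psi)$ of dimension at least $s-O(L^{-1})$. By \eqref{eq:PB},
\[
 \dim_H\Sing_A(\psi)\ge\inf_{c>0}\cP_{A,\psi}(L,c)-O(L^{-1}).
\]
Letting $L\to\infty$ proves (i).

The proof of (iii) is the same, with upper limits. In the last step one chooses $N_{k+1}>N_k$ so that $\cB_{N_{k+1}}(1/k)>s$, and obtains $\cB_{N_{k+1}}(\bc)>s$. \qed

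\subsection{Proof of Corollary~\ref{cor:equal}}

Now $\rho_N=R_N$. Define $Z_N'$ like $Z_N(L,c)$, but with radius $cR_N$. By \eqref{eq:cov}, $\log Z_N'=\log Z_N+O(N)+O_c(1)$. Put $K_j=\Pi(cR_{j+1},cT_{j+1})$.

For a tuple counted by $Z_N'$, \eqref{eq:tail} gives $|\pi_1(v_0+\dots+v_j)|\le2cR_{j+1}$ for every $j<N$. Once $v_0,\dots,v_{j-1}$ are known, $v_j$ is therefore confined to a translate of $2K_j$. By Lemma~\ref{lem:cover}, $Z_N'\le5^{dN}\prod_{j<N}\#(\Lambda\cap K_j)$.

Conversely, take any $u_j\in\Lambda\cap\frac12K_j$ for $0\le j<N$, and put $v_j=u_j-u_{j-1}$, with $u_{-1}=0$. These tuples are distinct and are counted by $Z_N'$. Hence $Z_N'\ge5^{-dN}\prod_{j<N}\#(\Lambda\cap K_j)$.

Thus \eqref{eq:equal} differs from $\cP^{(N)}_{A,\psi}(L,c)$ by $O(L^{-1})+O_c(N^{-1})$. This changes none of the limits in Theorem~\ref{thm:main}. \qed

\section{Functions close to powers}\label{sec:powers}

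Fix $\tau\notin\cE_{\br,\bs}$, and put
\[
 (\beta_1,\dots,\beta_d):=(\tau r_1,\dots,\tau r_m,-s_1,\dots,-s_n),\qquad\kappa:=\max_i|\beta_i|.
\]
The hypothesis on $\tau$ says that no nonempty subsum of the $\beta_i$ vanishes. For $u\ge0$, the matrix $a_u=\operatorname{diag}(\e^{\beta_iu})$ maps $K_u:=\Pi(\e^{-\tau u},\e^u)$ onto $[-1,1]^d$. Let $g_1(u)\le\dots\le g_d(u)$ be the logarithms of the successive minima of $\Lambda$ relative to $K_u$. They are $\kappa$-Lipschitz, because $K_{u'}\subseteq\e^{\kappa|u-u'|}K_u$.

Put $g_0=-\infty$ and $g_{d+1}=+\infty$. On an interval where $g_k<g_{k+1}$, the span $W_k$ of the vectors realizing the first $k$ minima is locally constant, hence constant.

\subsection{Three lemmata}

The first lemma extends \cite[Lemma~6.4]{KN} to arbitrary weights.

\begin{lem}\label{lem:threshold}
One has
\[
 \lim_{\delta\searrow0}\limsup_{x\to\infty}\frac1x\,
 \mathcal L^1\bigl\{u\in[0,x]:\min_{1\le i\le d}|g_i(u)|\le\delta x\bigr\}=0.
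\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $0\le k<l\le d$, and let $I$ be an interval on which $g_k<g_{k+1}$ and $g_l<g_{l+1}$. We claim that, for $H\ge0$,
\begin{equation}\label{eq:block}
 \mathcal L^1\{u\in I:|g_{k+1}(u)+\dots+g_l(u)|\le H\}\ll H+1.
\end{equation}
Let $\omega_k$ be the exterior product of a basis of $\Lambda\cap W_k$, with $\omega_0=1$, and define $\omega_l$ in the same way. Minkowski's second theorem gives $g_1+\dots+g_k=\log|a_u\omega_k|+O(1)$ on $I$, and likewise for $l$.

Split $I$ into at most $2^d$ intervals, on each of which $|a_u\omega_k|$ is attained at one coordinate, indexed by a set $B\subseteq\{1,\dots,d\}$. This coordinate is nonzero, so $\R^d=W_k\oplus\R^{B^c}$. As $W_k\subseteq W_l$, we can write $\omega_l=\omega_k\wedge\omega$ with $\omega\in\bigwedge^{l-k}\R^{B^c}$. For $B'\subseteq B^c$ of size $l-k$, the $B\cup B'$ coordinate of $\omega_l$ is $\pm(\omega_k)_B\,\omega_{B'}$. Hence $|a_u\omega_l|\asymp|a_u\omega_k|\,|a_u\omega|$ on the subinterval, and there
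\[
 g_{k+1}(u)+\dots+g_l(u)=\log|a_u\omega|+O(1).
\]
The function $\log|a_u\omega|$ is a maximum of at most $2^d$ affine functions. Their slopes are nonempty subsums of the $\beta_i$, so they are nonzero. This proves \eqref{eq:block}.

\smallskip
\noindent\emph{Step 2.} If the lemma fails, there are $\eps>0$, $x_\nu\to\infty$ and $\delta_\nu\to0$ for which the set in the statement has measure at least $\eps x_\nu$. Along a subsequence, each $g_i(x_\nu t)/x_\nu$ converges uniformly on $[0,1]$ to a function $f_i(t)$. For every $\delta>0$ the set $\{\min_i|f_i|\le\delta\}$ has measure at least $\eps$. Hence so does $Y:=\{\min_i|f_i|=0\}$.

Let $Y_{k,l}$ be the set of $t$ such that $f_i(t)=0$ exactly for $k<i\le l$. These sets cover $Y$. Each point of $Y_{k,l}$ has a neighbourhood $J$ in $[0,1]$ such that \eqref{eq:block} applies to $I=x_\nu J$ for all large $\nu$. On $x_\nu(Y_{k,l}\cap J)$, the sum in \eqref{eq:block} is uniformly $o(x_\nu)$. So $Y_{k,l}\cap J$ is null. Thus $Y$ is null, a contradiction.
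\end{proof}

For $x,\lambda>0$, consider the finite-time set
\[
 E_x(\lambda):=\{\bb\in\T^m:(\bb,0)\in\Lambda+\lambda K_u\text{ for all }u\in[0,x]\}.
\]

\begin{lem}\label{lem:stable}
For every $\eps>0$ there is $\eta>0$ such that, for all large $x$, the set $E_x(\e^{\eta x})$ is covered by at most $\e^{\eps x}$ translates of $E_x(\e^{-\eta x})$.
\end{lem}

\begin{proof}
Let $M\ge2$ be an integer, $\eta=M^{-2}$ and $\lambda=\e^{\eta x}$. Cut $[0,x]$ into $M$ closed intervals of equal length. Call such an interval $I$ \emph{good} if $|g_i|>x/M$ on $I$ for all $i$, and \emph{bad} otherwise. For each $I$ we divide $E_x(\lambda)$ into classes so that any $\bb,\bb'$ in one class satisfy
\begin{equation}\label{eq:class}
 (\bb-\bb',0)\in\Lambda+\lambda^{-1}K_u\qquad\text{for all }u\in I.
\end{equation}
For $\bb\in E_x(\lambda)$ and $u\in[0,x]$, choose $z_u(\bb)\in((\bb,0)+\Lambda)\cap\lambda K_u$.

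If $I$ is bad, fix $u_0\in I$. Cover $\lambda K_{u_0}$ by at most $(5\lambda^2\e^{\kappa x/M})^d$ translates of $\frac12\lambda^{-1}\e^{-\kappa x/M}K_{u_0}$. Classifying $\bb$ by a translate containing $z_{u_0}(\bb)$ gives \eqref{eq:class}.

If $I$ is good, the number $k$ of negative values among $g_1,\dots,g_d$ is constant on $I$, and so is $W=W_k$. For $u\in I$,
\begin{equation}\label{eq:good}
 \Lambda\cap\e^{x/M}K_u\subseteq W\subseteq\Lambda+d\,\e^{-x/M}K_u.
\end{equation}
If $u,u'\in I$ and $|u-u'|\le1$, then $z_u(\bb)-z_{u'}(\bb)\in\Lambda\cap2\e^\kappa\lambda K_u$. For large $x$ this set lies in $W$. So the image $\bar z(\bb)$ of $z_u(\bb)$ in $\R^d/W$ does not depend on $u\in I$. It lies in $\lambda\bar K$, where the body $\bar K$ is the intersection of the images of the $K_u$, $u\in I$. Cover $\lambda\bar K$ by at most $(9\lambda^2)^d$ translates of $\frac14\lambda^{-1}\bar K$, and classify $\bb$ by a translate containing $\bar z(\bb)$. Within one class, $(\bb-\bb',0)\in\Lambda+W+\frac12\lambda^{-1}K_u$ for all $u\in I$. By \eqref{eq:good}, this gives \eqref{eq:class} for large $x$.

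Each class of the common refinement lies in a translate of $E_x(\lambda^{-1})$. The logarithm of the number of these classes is at most
\[
 Md\log9+2dx/M+d\kappa\cdot(\text{total length of the bad intervals}).
\]
Throughout a bad interval, $\min_i|g_i|\le(1+\kappa)x/M$. By Lemma~\ref{lem:threshold}, the displayed quantity is at most $\eps x$ when $M$, and then $x$, is large enough.
\end{proof}

Put
\[
 h(x):=\frac{\log\cC(E_x(1),\e^{-r_*\tau x})}{r_*\tau x}.
\]
This function is bounded for $x\ge1$.

\begin{lem}\label{lem:sandwich}
For every $\eps>0$ there are $\eta,x_0>0$ with the following property. Suppose that $x\ge x_0$, and that $\psi$, $L\ge L_0$, $c$ and $N$ satisfy
\begin{equation}\label{eq:close}
 \max\Bigl\{|NL-\tau x|,\ L,\ |\log c|,\ \max_{0\le j\le N}|\log T_j-jL/\tau|\Bigr\}\le\eta x.
\end{equation}
Then $|\cP^{(N)}_{A,\psi}(L,c)-h(x)|\le\eps+O(L^{-1})$.
\end{lem}

\begin{proof}
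We take $\eta$ small and then $x_0$ large; in particular $1+\log N\le\eta x$. Say that $j\in\{0,\dots,N\}$ and $u\in[0,x]$ are \emph{matched} if $|u-jL/\tau|\le2\eta x/\tau$. Every $j$ and every $u$ has a match. For a matched pair, corresponding sides of $\Pi(cR_j,cT_j)$ and $K_u$ have ratio $\e^{O(\eta x)}$. Put $\lambda=\e^{C\eta x}$, where $C$ is large in terms of $\tau$ and the weights. Let $\bar F$ be the image of $F_N(c)$ in $\T^m$.

If $\bb=\sum_{i<N}\pi_1v_i$ with $v_i\in X_i(c)$, then $\sum_{i<j}v_i-(\bb,0)\in N\,\Pi(cR_j,cT_j)$ for $0\le j\le N$. Hence $\bar F\subseteq E_x(\lambda)$.

Conversely, let $\bb\in\R^m$ represent a point of $E_x(\lambda^{-1})$. For $0\le j\le N$ there is $w_j\in\Lambda$ with $w_j-(\bb,0)\in\frac12\Pi(cR_j,cT_j)$. For $j=0$ we use $u=0$, which forces $\pi_2w_0=0$ and $\pi_1w_0\in\Z^m$. Since $w_{j+1}-w_j\in X_j(c)$, the point $\pi_1w_N$ projects into $\bar F$. Thus $E_x(\lambda^{-1})$ lies within distance $\e^{d\eta x}\rho_N$ of $\bar F$.

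The diameter of $F_N(c)$ is at most $\e^{O(\eta x)}$, and $\rho_N=\e^{-r_*\tau x+O(\eta x)}$. So, up to $O(\eta x)$, the number $\log\cC(F_N(c),\rho_N)$ lies between
\[
 \log\cC(E_x(\lambda^{-1}),\e^{-r_*\tau x})\qquad\text{and}\qquad
 \log\cC(E_x(\lambda),\e^{-r_*\tau x}).
\]
So does $r_*\tau x\,h(x)$. By Lemma~\ref{lem:stable}, the two displayed numbers differ by an arbitrarily small multiple of $x$ when $\eta$ is small and $x$ is large. Dividing by $r_*NL$ gives $|\cB_N(c)-h(x)|\le\eps$, and \eqref{eq:PB} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:powers}}

Put $\Delta=\liminf_{x\to\infty}h(x)$. Fix $\eps>0$ and take $\eta$ from Lemma~\ref{lem:sandwich}.

First let $\psi=\psi_\tau$, $c=1$ and $N\ge\tau/\eta$. Then \eqref{eq:close} holds with $x=NL/\tau$. Letting $L\to\infty$, we see that the lower limit in \eqref{eq:Delta} is within $\eps$ of $\Delta$. Hence $\Delta_A(\tau)$ exists and equals $\Delta$.

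Next suppose that $-\log\psi(T)/\log T\to\sigma>0$, where $|\tau/\sigma-1|<\eta$. Fix $L$ and $c$. By \eqref{eq:meshprop}, $\log T_j=jL/\sigma+o(j)$. So \eqref{eq:close} holds for all large $x$ with $N=\lfloor\tau x/L\rfloor$, and
\[
 |\cP_{A,\psi}(L,c)-\Delta|\le\eps+O(L^{-1}).
\]
The bound is uniform in $c$, so Theorem~\ref{thm:main} gives $|\dim_H D_A(\psi)-\Delta|\le\eps$. The case $\sigma=\tau$ proves the dimension formula, and the case $\psi=\psi_\sigma$ proves continuity. For packing dimension, replace all lower limits by upper limits. \qed

\section{Proof of the variational principle}\label{sec:levels}

We use the notation of \S\ref{ss:levels}, and write $\Pi_j=\Pi(R_j,T_j)$ and $V=V_{A,\psi}$. Each function $\|\cdot\|_j$ is even, subadditive and $\Lambda$-periodic. By \eqref{eq:def} and \eqref{eq:meshprop},
\begin{equation}\label{eq:norm}
 \fd(\bb)=\limsup_{j\to\infty}\|(\bb,0)\|_j,\qquad
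 \|z\|_j\le\max\Bigl\{\frac{|\pi_1z|}{R_{j+1}},\frac{|\pi_2z|}{T_j}\Bigr\}.
\end{equation}

\subsection{The lower construction}

We allow small jumps between consecutive transitions. They will be needed for right-continuity.

\begin{lem}\label{lem:glue}
For $j\ge1$, let $z_j,z_j'\in\R^d$ and $c_j,\delta_j\ge0$. Suppose that
\[
 z_{j+1}-z_j'\in\delta_j\Pi_{j+1},\qquad\sum_j\delta_j<\infty,\qquad\limsup_{j\to\infty}c_j\le c.
\]
Then
\[
 \dim_H\{\fd\le c\}\ge\liminf_{N\to\infty}\frac1{N^2}\sum_{j=1}^{N-1}
 \log\frac{M_j(z_j,z_j';c_j)}{N_A(R_{j+1},T_{j+1})}.
\]
\end{lem}

\begin{proof}
We may assume that every $M_j:=M_j(z_j,z_j';c_j)$ is positive. Among the points counted by $M_j$, choose a maximal set $\cG_j$ whose $\pi_1$-images are more than $5R_{j+1}$ apart. The translates $e+5\Pi_{j+1}$, $e\in\cG_j$, cover all the counted points. By Lemma~\ref{lem:cover},
\begin{equation}\label{eq:G}
 \#\cG_j\ge11^{-d}M_j/N_A(R_{j+1},T_{j+1}).
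\end{equation}
Put $f_j=z_{j+1}-z_j'$, and consider the points
\[
 \bb=\pi_1z_1+\sum_{i\ge1}\pi_1(e_i+f_i),\qquad e_i\in\cG_i.
\]
Since $e_i+f_i\in\Lambda+z_{i+1}-z_i$, the vector $\sum_{i<j}(e_i+f_i)+z_1-z_j$ belongs to $\Lambda$. Subtracting it from $(\bb,0)$ gives
\[
 (\bb,0)\equiv z_j+(\pi_1e_j,0)+(x_j,y_j)\pmod\Lambda,
\]
where
\[
 x_j=\pi_1f_j+\sum_{i>j}\pi_1(e_i+f_i),\qquad
 y_j=-\pi_2z_1-\sum_{i<j}\pi_2(e_i+f_i).
\]
The series $\sum(\eps_i+\delta_i)$ converges and $T_j\to\infty$. Therefore
\begin{gather*}
 |x_j|\le R_{j+1}\sum_{i\ge j}(\eps_i+\delta_i)=o(R_{j+1}),\\
 |y_j|\le|z_1|+\sum_{i<j}(\eps_i+\delta_i)T_{i+1}=o(T_j),
\end{gather*}
the last step by dominated convergence. By \eqref{eq:norm}, $\|(\bb,0)\|_j\le c_j+o(1)$, and so $\fd(\bb)\le c$.

We have $\sum_{i>j}|\pi_1e_i|\le2R_{j+1}$. Hence two sequences $(e_i)$ that first differ at $j$ give points more than $R_{j+1}$ apart. Choose the $e_i$ independently and uniformly. The law of $\bb$ then gives mass at most $\prod_{j<N}(\#\cG_j)^{-1}$ to each set of diameter at most $R_N$. Since $\log R_{N+1}/\log R_N\to1$, the lemma follows from \eqref{eq:G} and the mass distribution principle.
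\end{proof}

\subsection{The upper construction}

Let $V'(c)\le V(c)$ be the supremum in \eqref{eq:V} restricted to sequences with $z_j\in(2c+2)\Pi_j$ for all large $j$.

\begin{lem}\label{lem:record}
One has $\dim_H\{\fd\le c\}\le V'(c)$.
\end{lem}

\begin{proof}
\emph{Step 1: attach a record to each shift.}
By Lemma~\ref{lem:cover}, there is a set $\mathcal Z_j\subseteq(2c+2)\Pi_j$ with $O_c(j^{2d})$ elements such that $(2c+2)\Pi_j\subseteq\mathcal Z_j+\frac14\eps_j\Pi_j$.

Let $\fd(\bb)\le c$. For all $j$ from some $J$ on, $\|(\bb,0)\|_j\le c+1$ and $(\bb,0)\in\Lambda+(2c+2)\Pi_j$; the latter comes from \eqref{eq:def} with constant $c+1$ at $T=2T_j$. For $j\ge J$ fix $w_j\in\Lambda$ and $z_j\in\mathcal Z_j$ with
\[
 (\bb,0)-w_j-z_j\in\tfrac14\eps_j\Pi_j.
\]
Let $c_j$ be the least integer multiple of $\eps_j$ that is at least $\max\{c,\|(\bb,0)\|_j\}+\eps_j$. Then $c_j\le c+3$ and $c_j\to c$.

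By countable stability, it suffices to consider the shifts with given $J$ and $w_J$. Call $(z_j,c_j)_{J\le j\le N}$ the \emph{$N$-record} of $\bb$. There are at most $\e^{O_c(N\log N)}$ possible $N$-records.

\smallskip
\noindent\emph{Step 2: cover the shifts with a given record.}
Let $Y$ be a set of shifts with the same $N$-record, at mutual distances greater than $R_N$. Take $\bb\in Y$. Choose any $u_j\in\Lambda\cap\frac14\eps_j\Pi_j$ for $J<j\le N$, and let $u_J=0$. Put
\[
 \xi_j:=(\bb,0)-w_j-z_j-u_j\in\tfrac12\eps_j\Pi_j,\qquad e_j:=\xi_j-\xi_{j+1}.
\]
For $J\le j<N$ we have $e_j\in(\Lambda+z_{j+1}-z_j)\cap\eps_j\Pi(R_j,T_{j+1})$ and
\[
 z_j+(\pi_1e_j,0)\equiv(\bb,0)-(\pi_1\xi_{j+1},\pi_2\xi_j)\pmod\Lambda.
\]
By \eqref{eq:norm}, $e_j$ is counted by $M_j(z_j,z_{j+1};c_j)$.

The tuple $(e_j)$ determines all the vectors $w_j+u_j$, because $w_J$ and the record are fixed. Since $|\bb-\pi_1(w_N+u_N+z_N)|\le R_N/2$, it determines $\bb\in Y$, and hence all the $u_j$. By Lemma~\ref{lem:cover}, there are at least $(9j^2)^{-d}N_A(R_j,T_j)$ choices for $u_j$. Consequently,
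\begin{equation}\label{eq:Y}
 \#Y\le\e^{O(N\log N)}\prod_{j=J}^{N-1}\frac{M_j(z_j,z_{j+1};c_j)}{N_A(R_{j+1},T_{j+1})}.
\end{equation}
Taking $Y$ maximal, we cover all shifts with this record by that many balls of radius $R_N$.

\smallskip
\noindent\emph{Step 3: sum over the records.}
Extend the infinite record of $\bb$ by putting $z_j=z_J$ and $c_j=\|z_J\|_j$ for $j<J$. The added transition numbers are positive, since they count $e=0$. The extended sequence is admissible for $V'(c)$. In particular, \eqref{eq:Y} with $Y=\{\bb\}$ shows that $V'(c)\ge0$.

Let $s>V'(c)$. For each $\bb$, the product in \eqref{eq:Y} is at most $\e^{sN^2}$ for infinitely many $N$. For a given $N$, the shifts with this property are covered by $\e^{(s+o(1))N^2}$ balls of radius $\e^{-N^2}$. For $s'>s$ the series $\sum_N\e^{(s-s'+o(1))N^2}$ converges. So the shifts under consideration form a set of zero $s'$-dimensional Hausdorff measure.
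\end{proof}

\subsection{Proof of Theorem~\ref{thm:levels}}

Lemma~\ref{lem:glue}, with $z_j'=z_{j+1}$, and Lemma~\ref{lem:record} give
\[
 \dim_H\{\fd\le c\}=V(c)=V'(c).
\]
We also have $\{\fd<c\}\subseteq D_A(\widetilde\psi_c)\subseteq\{\fd\le c\}$ for $c>0$. It therefore remains to prove that $V$ is right-continuous.

Let $s<\inf_{c'>c}V(c')$. For each $k\ge1$ choose a sequence $(z_j^k,c_j^k)_j$, admissible for $V'(c+1/k)$, whose sums
\[
 S^k(N):=\sum_{j=1}^{N-1}\log\frac{M_j(z_j^k,z_{j+1}^k;c_j^k)}{N_A(R_{j+1},T_{j+1})}
\]
satisfy $S^k(N)\ge sN^2$ for large $N$. We will pass from one sequence to the next at times when both their positions and their sums nearly agree.

The box $\Pi(R_j,T_{j+1})$ is covered by $O((R_j/R_{j+1})^m)$ translates of $\Pi_{j+1}$. So Lemma~\ref{lem:cover} gives $S^k(N)\le mN^2+O(N)$. Hence, for each $k$, the points
\[
 p^k(N):=\Bigl(\frac{\pi_1z_N^k}{R_N},\frac{\pi_2z_N^k}{T_N},\frac{S^k(N)}{N^2}\Bigr)
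\]
eventually lie in a compact set that does not depend on $k$. By a diagonal argument, there is an infinite set of integers $N$ along which $p^k(N)$ has a limit $p^k$ for every $k$. Pass to a subsequence in $k$ and relabel, so that $|p^{k+1}-p^k|<2^{-k}$. We still have $\lim_jc_j^k\le c+1/k$. Now choose $1=J_0<J_1<J_2<\cdots$ such that, for $k\ge1$,
\[
 |p^{k+1}(J_k)-p^k(J_k)|<2^{-k},
\]
and such that $S^{k+1}(N)\ge sN^2$ and $c_N^{k+1}\le c+1/k$ for all $N\ge J_k$.

For $J_{k-1}\le j<J_k$, put $(z_j,z_j',c_j)=(z_j^k,z_{j+1}^k,c_j^k)$. The hypotheses of Lemma~\ref{lem:glue} hold with $\delta_{J_k-1}=2^{-k}$ and all other $\delta_j$ equal to zero. For $J_k\le N\le J_{k+1}$, the sum in that lemma is
\[
 S^{k+1}(N)+\sum_{i=1}^k\bigl(S^i(J_i)-S^{i+1}(J_i)\bigr)
 \ge sN^2-\sum_{i=1}^k2^{-i}J_i^2=(s-o(1))N^2,
\]
again by dominated convergence. Thus $V(c)=\dim_H\{\fd\le c\}\ge s$, as required. \qed

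\section{Proofs of Propositions~\ref{prop:weights} and~\ref{prop:jump}}\label{sec:example-proofs}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
The permitted errors in the two coordinates are $T^{-2}$ and $T^{-6}$. Put $q_k=2^{14^k}$, so that $q_{k+1}=q_k^{14}$, and let
\[
 \alpha=\sum_{k\ge1}\frac1{q_k},\qquad\beta=\sum_{k\ge1}\frac{q_{k-1}}{q_k},\qquad
 A=\begin{pmatrix}0\\\alpha\end{pmatrix},\qquad A'=\begin{pmatrix}\beta\\\alpha\end{pmatrix}.
\]
For $k\ge1$, the number $q_k\alpha$ is an odd integer plus $\alpha_k\sim q_k^{-13}$, and $q_k\beta$ is an integer plus $\beta_k\sim q_k^{-12}$.

Fix $C\ge1$, on which implied constants may depend, and let $T$ be large. Suppose that $0<|q|\le CT$ and $|q\alpha|_\Z\le CT^{-6}$. Choose $k$ with $q_k\le CT<q_{k+1}$. Then $|q\alpha|_\Z\ge q_{k+1}^{-1}-\alpha_{k+1}$, which forces $T\ll q_k^{7/3}$. Both $|q\alpha|_\Z$ and $|q|\alpha_k/q_k$ are now $o(1/q_k)$, so $q=\ell q_k$ for an integer $\ell$. It follows that $|q\alpha|_\Z=|\ell|\alpha_k$, and
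\begin{equation}\label{eq:ell}
 |\ell|\ll\min\{T/q_k,\ T^{-6}q_k^{13}\},\qquad
 |q\beta|_\Z\le|\ell|\beta_k\ll q_kT^{-6}\ll T^{-5}.
\end{equation}
Thus the condition on the first coordinate holds automatically, and the counts for $A$ and $A'$ agree.

Put $y_k=(0,\alpha_k)$ and $\theta=13$ for $A$, and put $y_k=(\beta_k,\alpha_k)$ and $\theta=12$ for $A'$. Let
\[
 Y(a):=\Bigl\{\sum_{k\ge1}\ell_ky_k:\ell_k\in\Z,\ |\ell_k|\le aq_k\Bigr\}.
\]
For a $\psi$-Dirichlet shift, apply \eqref{eq:ell} to the difference of its solutions at $T=2^t$ and $T=2^{t+1}$. For each $k$, the bounds on $|\ell|$ sum over $t$ to $O(q_k)$. So the Dirichlet set is covered by countably many translates of $Y(a)$, for some $a$. Conversely, it contains $Y(1/10)$. Indeed, for large $k$ and $q_k^2\le T<q_{k+1}^2$, the integer $q=\sum_{i\le k}\ell_iq_i$ satisfies $|q|\le T$ and gives errors at most $q_{k+1}^{-11}$ and $q_{k+1}^{-12}$.

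The set $Y(a)$ is covered by $\prod_{i<k}(2aq_i+1)=q_k^{1/13+o(1)}$ balls of radius $O_a(q_k^{1-\theta})$. Hence its Hausdorff dimension is at most $1/(13(\theta-1))$. For the lower bound we use \cite[Example~4.6]{Fal}: if each interval of level $k-1$ of a Cantor set contains at least $m_k\ge2$ intervals of level $k$, with gaps at least $\delta_k$ and $\delta_k$ decreasing, then the Hausdorff dimension is at least
\[
 \liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\delta_k)}.
\]
Project $Y(1/10)$ onto the coordinate in which the $y_k$ are larger. Then $m_k\asymp q_k$ and $\delta_k\asymp q_k^{-\theta}$, and the lower limit is $1/(13(\theta-1))$. This gives $1/156$ for $A$ and $1/143$ for $A'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Let $\alpha=\sqrt5-2=[0;4,4,\dots]$, with convergents $p_k/q_k$, where $p_0=0$ and $q_0=1$. Then $p_{2j}$ is even and $q_{2j}\alpha-p_{2j}=\alpha^{2j+1}$. By the best approximation property,
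\begin{equation}\label{eq:best}
 |q\alpha|_\Z\ge\alpha^{2j+1}\qquad\text{for }0<|q|<q_{2j+1}.
\end{equation}
Put
\[
 A=\begin{pmatrix}\alpha&0\\\alpha/2&\alpha\end{pmatrix},\qquad
 Q_j=2q_{2j-2},\qquad\varrho_j=\frac{\alpha^{2j+1}}{1+\alpha^2}\qquad(j\ge1).
\]
Let $\psi=\varrho_j$ on $[Q_j,Q_{j+1})$, and $\psi=\varrho_1$ on $(0,Q_1)$. Then $\psi(T)\asymp1/T$ for $T\ge1$.

Modulo $\Z^2$, the matrix $A$ sends $(q_{2j},0)$ to $\alpha^{2j+1}(1,\frac12)$ and $(q_{2j},-q_{2j})$ to $\alpha^{2j+1}(1,-\frac12)$. Consider the points
\[
 \bb=\sum_{i\ge0}(-1)^i\alpha^{2i+1}\bigl(1,\pm\tfrac12\bigr),
\]
with arbitrary signs. The terms with $i<j$ come from a denominator of norm at most $\sum_{i<j}q_{2i}\le Q_j$. The remaining terms sum to $\pm\varrho_j$ in the first coordinate. In the second coordinate their sum has absolute value at most $\frac12\alpha^{2j+1}/(1-\alpha^2)\le\varrho_j$. So $\bb\in D_A(\psi)$. The second coordinates of these points form a self-similar set of dimension $\log2/\log\alpha^{-2}>0$.

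Now let $\varphi<\psi$ and $\bb\in D_A(\varphi)$. For large $j$, let $(a,a')$ be the difference of the denominators solving the system at $Q_{j+1}$ and at $Q_j$. Its norm is at most $Q_j+Q_{j+1}<q_{2j+1}$, and
\[
 \max\{|a\alpha|_\Z,\ |a\alpha/2+a'\alpha|_\Z\}<\varrho_j+\varrho_{j+1}=\alpha^{2j+1}.
\]
By \eqref{eq:best}, $a=0$, and then $a'=0$. The denominators are therefore eventually constant, so $\bb\in A\Z^2+\Z^2$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\subsection{The jump points}

At a discontinuity $c$ of $V_{A,\psi}$, Theorem~\ref{thm:levels} gives the dimensions of $\{\fd<c\}$ and $\{\fd\le c\}$. It does not give the dimension of $D_A(\widetilde\psi_c)$, which lies between them. By Proposition~\ref{prop:jump}, a formula valid at these points would have to distinguish asymptotically equivalent functions.

\medskip
\noindent\textbf{Question.} Can $V_{A,\psi}$ be discontinuous when $\psi$ is a power function?

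\subsection{Individual constants with weights}

Theorem~\ref{thm:levels} is proved only in the unweighted case. With weights, we controlled the overlaps between different steps by convexity, through Lemma~\ref{lem:sumset}. The condition defining $M_j$ is not convex, so that lemma does not apply.

\medskip
\noindent\textbf{Question.} For unequal weights and $c>0$, does $\bigcap_{c'>c}D_A(\widetilde\psi_{c'})$ always have Hausdorff dimension $\inf_{c'>c}\dim_H D_A(\widetilde\psi_{c'})$?

\begin{thebibliography}{DFSU24}

\bibitem[Agg25]{Agg}
G.~Aggarwal, \emph{Dimension bounds for singular affine forms}, arXiv:2501.01713.

\bibitem[Bow75]{Bow}
R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math., vol.~470, Springer, 1975.

\bibitem[DFSU24]{DFSU}
T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. \textbf{437} (2024).

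\bibitem[Fal03]{Fal}
K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem[KK22]{KK}
T.~Kim and W.~Kim, \emph{Hausdorff measure of sets of Dirichlet non-improvable affine forms}, Adv. Math. \textbf{403} (2022).

\bibitem[KL19]{KL}
D.~H.~Kim and L.~Liao, \emph{Dirichlet uniformly well-approximated numbers}, Int. Math. Res. Not. IMRN (2019); arXiv:1508.00520.

\bibitem[Kle98]{Kle}
D.~Kleinbock, \emph{Flows on homogeneous spaces and Diophantine properties of matrices}, Duke Math. J. \textbf{95} (1998), 107--124.

\bibitem[KN26a]{KN}
T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation II: Uniform theory}, arXiv:2609.36412.

\bibitem[KN26b]{KNs}
T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation: asymptotic and uniform results}, arXiv:2611.05824.

\bibitem[KW19]{KW}
D.~Kleinbock and N.~Wadleigh, \emph{An inhomogeneous Dirichlet theorem via shrinking targets}, Compos. Math. \textbf{155} (2019), 1402--1423.

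\bibitem[TV06]{TV}
T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
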